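\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\E{\mathbb{E}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\Wb{\overline W}
\def\defeq{\triangleq}
\allowdisplaybreaks[1]

\title{Universal Communication over Arbitrarily Varying Channels:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lomnitz and Feder proved that, over an unknown and arbitrary sequence of
$n$ discrete memoryless channels, feedback and common randomness suffice
to approach the capacity of the time-averaged channel, with a rate loss of
order $(\ln^2 n/n)^{1/4}$. We give a short and self-contained proof of
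this theorem. One multiplicative-weights predictor selects both the input
prior and the decoding metric, and the receiver runs a copy of it for each
hypothesis. The channel is never estimated, and the only tail bound needed
is Markov's inequality. The same argument covers online adversaries and
reduces the rate loss to order $(\ln^3 n/n)^{1/2}$.
\end{abstract}

\section{Introduction}\label{sec:intro}
We study communication with feedback when each symbol passes through a
different memoryless channel, and neither terminal knows anything about
these channels. The classical theory of arbitrarily varying channels
\cite{LN} fixes the rate in advance. It guarantees nothing here, since all
the channels may be useless. One therefore lets the rate depend on the
sequence that occurs, and asks how large it can be made.

Shayevitz and Feder \cite{SF} attained the empirical capacity of
modulo-additive channels, for which the uniform prior is always optimal.
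For general channels and a fixed prior, Eswaran \emph{et al.} \cite{ESSG}
attained the mutual information of the time-averaged channel $\Wb$.
Lomnitz and Feder \cite[Theorem 3]{LF} showed that the prior can be
learned as well, so that the capacity $C(\Wb)$ is attained. This is the
main result of \cite{LF}, and it is the one we prove here.

The proof in \cite{LF}, which is the only complete proof we know of,
alternates rateless coding with prediction of the prior. The predictor
acts only after a block has been decoded, so its steps have random and
unbounded lengths. Its input is a channel estimate that need not be a
probability distribution. Mutual information must then be extended to such
estimates, and its concavity, convexity and continuity must be established
for them. A cruder route is sketched in \cite[\S VI-B]{LF}. It uses a
coding theorem such as that of \cite{ESSG}, a predictor and a channel
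estimator as components, and gives no convergence rate. In related
problems, bandit algorithms have been used to choose a prior per sub-block
of a wiretap code \cite{TBY}, and to choose among static Gaussian channels
during variable-length coding \cite{Yavas}.

Our proof rests on two changes. First, the predictor competes against
joint distributions of input and output, each of which supplies a prior
\emph{and} a decoding metric. The mean of a fixed metric under a fixed
prior is linear in the channel, so $\Wb$ appears without being estimated.
Second, the predictor is updated after every symbol, using the true input
and output. The receiver does not know the input, but it can run the
predictor once for each hypothesis. Prediction then takes no notice of the
block boundaries, and it can be analyzed apart from coding.

Section~\ref{sec:problem} describes the model. Section~\ref{sec:scheme}
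states the result and defines the system, and Section~\ref{sec:proof}
contains the whole proof. Section~\ref{sec:discussion} compares it with
\cite{LF}, credits the techniques, and treats limited feedback.

\section{Notation and problem statement}\label{sec:problem}
\subsection{Notation}
The input and output alphabets $\cX,\cY$ are finite, and
$d\defeq|\cX||\cY|$. Information is measured in nats unless bits are
specified. We write $H$ for entropy and $C(W)$ for the capacity of a
channel $W(y|x)$. The marginals of a distribution $P(x,y)$ are written
$P(x)$ and $P(y)$.

\subsection{Problem setting}\label{sec:setting}
The model is that of \cite[\S II-B]{LF}. The terminals share common
randomness, and a noiseless feedback link of unlimited rate reaches the
transmitter before the next symbol. At time $t=1,\ldots,n$ the transmitter
sends $X_t$. Given $X_t$, the past, the message and the common randomness,
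the output $Y_t$ has law $W_t(\cdot|X_t)$. The channels $W_t$ are
arbitrary and unknown. They may be fixed in advance, or an \emph{online
adversary} may choose each $W_t$ as a function of the message and of the
earlier inputs and outputs.

The message is an infinite string of bits. The receiver outputs an
estimate of a prefix, whose length it chooses. The rate $R$ is this length
times $(\ln 2)/n$, and an error occurs if any output bit is wrong. Our
bounds hold for every message, so we treat the message as fixed. The
target rate is $C(\Wb)$, where
\begin{equation}
\Wb(y|x)\defeq\frac1n\sum_{t=1}^n W_t(y|x).
\end{equation}

\section{Arbitrary channel variation}\label{sec:scheme}
\subsection{The main result}
\begin{theorem}\label{thm:main}
For every $k>0$ and $n>\max(8,d)$ there is a system with feedback and
common randomness such that, for every channel sequence and every online
adversary:
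\begin{enumerate}
\item The error probability is at most $n^{-k}$.
\item With probability at least $1-2n^{-k}$,
\begin{equation}\label{eq:main}
R\ge C(\Wb)-(9d+3k+4)\sqrt{\frac{\ln^3 n}{n}} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[Theorem 3 of \cite{LF}]\label{cor:LF}
For every $\epsilon,\delta>0$ there are $N$ and $c_\Delta$ such that for
all $n\ge N$ some system has, over every channel sequence, error
probability at most $\epsilon$, and with probability at least $1-\delta$ a
rate of at least $C(\Wb)-c_\Delta(\ln^2 n/n)^{1/4}$, in bits.
\end{corollary}
\begin{proof}
Take $k=1$ and $N=\max(9,d+1,1/\epsilon,2/\delta)$. Since
$\ln n\le(4/e)n^{1/4}$ and $4/(e\ln2)<3$, the constant
$c_\Delta=3(9d+7)$ will do.
\end{proof}

Theorem~\ref{thm:main} also gives the polynomially small error probability
of \cite[Corollary 1]{LF}, with different constants, and the adversarial
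statement of \cite[Corollary 2]{LF}. It covers causal channels with memory
\cite[Lemma 9]{LF} as well, by taking for $W_t$ the law of $Y_t$ given
$X_t$ and the earlier inputs and outputs.

\subsection{The prediction algorithm}\label{sec:predictor}
Let $\cP$ be the set of distributions on $\cX\times\cY$ whose entries are
all \emph{positive} multiples of $1/n$. Then $|\cP|\le n^d$. Each
$P\in\cP$ has an information density
\begin{equation}\label{eq:density}
i_P(x,y)\defeq\ln\frac{P(x,y)}{P(x)P(y)}\in[-\ln n,\ln n].
\end{equation}
The state of the predictor is a vector $w$ of positive weights on $\cP$.
It determines a prior and a decoding metric,
\begin{align}
Q_w(x)&\defeq\frac{\sum_P w(P)P(x)}{\sum_P w(P)},\label{eq:prior}\\
s_w(x,y)&\defeq
\frac{\sum_P w(P)P(x)\,i_P(x,y)}{\sum_P w(P)P(x)}.\label{eq:metric}
\end{align}
Note that $Q_w>0$ and $|s_w|\le\ln n$.

Put $\gamma\defeq\sqrt{(\ln n)/n}$, so that $\gamma\le\frac12$ for
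$n\ge9$. The affine map $\ell(u)\defeq\frac12-\frac{u}{2\ln n}$ turns a
gain in $[-\ln n,\ln n]$ into a loss in $[0,1]$. To \emph{update $w$ with
a pair $(x,y)$} is to replace every $w(P)$, simultaneously, by
\begin{equation}\label{eq:update}
\frac{w(P)}{1+v_P(x,y)/Q_w(x)},
\end{equation}
where
\begin{equation}\label{eq:v}
v_P(x,y)\defeq\gamma P(x)\,\ell\big(i_P(x,y)\big)+2\gamma^2 .
\end{equation}

\subsection{The communication scheme}\label{sec:comm}
Cut the message into packets $m_1,m_2,\ldots$ of $K$ bits each. Packet
$m_j$ is sent in block $j$, and the receiver decides when the block ends.
The packet length, its value in nats, and the decoding threshold are
\begin{equation}\label{eq:param}
\begin{gathered}
K\defeq\lceil\sqrt n\log_2 n\rceil,\qquad \kappa\defeq K\ln2,\\
T\defeq\kappa+(k+1)\ln n .
\end{gathered}
\end{equation}
The common randomness consists of independent uniform variables
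$U_{t,m}\in[0,1]$, for $t\le n$ and $m\in\{0,1\}^K$. A letter is drawn
from a prior using such a variable by inverting the distribution function.

\emph{The transmitter} holds a weight vector $w_t$, with $w_1\equiv1$. At
a time $t$ in block $j$ it draws $X_t$ from $Q_{w_t}$ using $U_{t,m_j}$,
and sends it. It learns $Y_t$ by feedback, and obtains $w_{t+1}$ by
updating $w_t$ with $(X_t,Y_t)$. The weights are never reset.

\emph{The receiver} holds, for each hypothesis $m\in\{0,1\}^K$, a weight
vector $w_t^m$ with $w_1^m\equiv1$, and a score, initially zero. At time
$t$ it does the following.
\begin{enumerate}
\item For each $m$, it draws $X_t^m$ from $Q_{w_t^m}$ using $U_{t,m}$,
adds $s_{w_t^m}(X_t^m,Y_t)$ to the score of $m$, and updates $w_t^m$ with
$(X_t^m,Y_t)$.
\item If some score is at least $T$, it outputs the lexicographically
first such hypothesis $\hat m$ as the current packet, and tells the
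transmitter that the block has ended. It copies the weights of $\hat m$ to
all hypotheses, and resets all scores to zero.
\end{enumerate}
If $B$ blocks have ended by time $n$, then $nR=B\kappa$.

\section{Proof of the main result}\label{sec:proof}
\subsection{Proof outline}
Everything is expressed through the total metric of the transmitted
sequence,
\begin{equation}
S\defeq\sum_{t=1}^n s_t,\qquad s_t\defeq s_{w_t}(X_t,Y_t),
\end{equation}
and the mean gain of $P$ over a channel $W$,
\begin{equation}\label{eq:J}
J(P,W)\defeq\sum_{x,y}P(x)W(y|x)\,i_P(x,y),
\end{equation}
which is linear in $W$. We first show that errors are rare. We then prove,
up to small terms, the three inequalities
\[
R\;\gtrsim\;S/n\;\gtrsim\;\max_{P\in\cP}J(P,\Wb)\;\gtrsim\;C(\Wb).
\]

\subsection{Preliminaries}
Let $\cF_t$ be the $\sigma$-field generated by all $U_{u,m}$ and $Y_u$
with $u\le t$. Then $\cF_{t-1}$ determines $W_t$, $w_t$, all $w_t^m$, and
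the index $j$ of the block containing $t$. Given $\cF_{t-1}$, the pair
$(X_t,Y_t)$ has law $Q_{w_t}(x)W_t(y|x)$. For $m\ne m_j$, the letter
$X_t^m$ has conditional law $Q_{w_t^m}$ and is conditionally independent
of $Y_t$, because the transmitter does not use $U_{t,m}$. All this holds
whether or not earlier packets were decoded correctly.

Suppose that $\xi_t\ge0$ is $\cF_t$-measurable and
$\E[\xi_t|\cF_{t-1}]\le1$ for every $t$. Then $\E\prod_t\xi_t\le1$, and
Markov's inequality gives, for $A>0$,
\begin{equation}\label{eq:markov}
\Pr\Big\{\prod_{t=1}^n\xi_t\ge A\Big\}\le\frac1A .
\end{equation}

\subsection{Error probability}
\begin{proposition}\label{prop:error}
The error probability is at most $n^{-k}$.
\end{proposition}
\begin{proof}
For every $w$ and $y$, Jensen's inequality applied to \eqref{eq:metric}
gives
\begin{equation}\label{eq:fair}
\sum_x Q_w(x)e^{s_w(x,y)}
\le\frac{\sum_P w(P)\sum_x P(x)e^{i_P(x,y)}}{\sum_P w(P)}=1,
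\end{equation}
since $P(x)e^{i_P(x,y)}=P(x,y)/P(y)$. Fix $j\le n$ and $m\ne m_j$. Let
$\xi_t=\exp s_{w_t^m}(X_t^m,Y_t)$ if $t$ lies in block $j$, and $\xi_t=1$
otherwise. By \eqref{eq:fair} and the conditional independence of $X_t^m$
and $Y_t$, we have $\E[\xi_t|\cF_{t-1}]\le1$. If block $j$ is decoded as
$m$, then $\prod_t\xi_t\ge e^T$. By \eqref{eq:markov} and a union bound
over $j$ and $m$, the error probability is at most $n2^Ke^{-T}=n^{-k}$.
\end{proof}

\subsection{Attained rate}
\begin{proposition}\label{prop:rate}
If no error occurs, then $nR\ge S-(k+4)\sqrt n\ln n$.
\end{proposition}
\begin{proof}
In the absence of errors, induction on $t$ shows that $w_t^{m_j}=w_t$ and
$X_t^{m_j}=X_t$ throughout block $j$. So the score of $m_j$ is the running
sum of $s_t$ over the block. It is below $T$ before the last symbol of the
block, and that symbol adds at most $\ln n$. The same holds for an
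unfinished final block. Hence $S\le(B+1)(\kappa+D)$, where
$D\defeq(k+2)\ln n$. Using $S\le n\ln n$, we obtain
\begin{equation}\label{eq:rate}
nR=B\kappa\ge\frac{\kappa S}{\kappa+D}-\kappa
\ge S-\frac{Dn\ln n}{\kappa}-\kappa .
\end{equation}
It remains to substitute $\sqrt n\ln n\le\kappa\le2\sqrt n\ln n$.
\end{proof}

\subsection{Regret of the predictor}
\begin{proposition}\label{prop:regret}
With probability at least $1-n^{-k}$,
\[
S\ge n\max_{P\in\cP}J(P,\Wb)-(8d+2k)\sqrt{n\ln^3 n}.
\]
\end{proposition}
\begin{proof}
We bound the total weight $Z_t\defeq\sum_P w_t(P)$ from above, and each
single weight from below.

\emph{The total weight.} Fix $t$, and write $q=Q_{w_t}(X_t)$ and
$v_P=v_P(X_t,Y_t)$. Since $0<v_P\le\gamma+2\gamma^2\le2\gamma$,
\[
\frac{w_{t+1}(P)}{w_t(P)}=1-\frac{v_P}{q+v_P}\le1-\frac{v_P}{q+2\gamma}.
\]
Average this with the weights $w_t(P)/Z_t$. As $\ell$ is affine,
\eqref{eq:prior} and \eqref{eq:metric} show that the average of $v_P$ is
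$\gamma q\,\ell(s_t)+2\gamma^2$. Because $\ell(s_t)\le1$, this is at least
$\gamma\,\ell(s_t)(q+2\gamma)$. Therefore
$Z_{t+1}/Z_t\le1-\gamma\ell(s_t)\le e^{-\gamma\ell(s_t)}$, and
\begin{equation}\label{eq:upper}
\ln Z_{n+1}\le d\ln n-\gamma\sum_t\ell(s_t).
\end{equation}

\emph{A single weight.} Fix $P$. When we take the expectation of the
denominator in \eqref{eq:update}, the prior cancels:
\begin{align*}
\E\Big[\frac{w_t(P)}{w_{t+1}(P)}\,\Big|\,\cF_{t-1}\Big]
&=1+\sum_{x,y}W_t(y|x)v_P(x,y)\\
&=1+a_t\le e^{a_t},
\end{align*}
where $a_t\defeq\gamma\,\ell(J(P,W_t))+2\gamma^2|\cX|$ is
$\cF_{t-1}$-measurable. Apply \eqref{eq:markov} with
$\xi_t=e^{-a_t}w_t(P)/w_{t+1}(P)$ and $A=n^{d+k}$, and take a union bound
over $\cP$. With probability at least $1-n^{-k}$, every $P$ satisfies
\begin{multline}\label{eq:lower}
\ln w_{n+1}(P)\ge-(d+k)\ln n\\
-\gamma\sum_t\ell(J(P,W_t))-2n\gamma^2|\cX| .
\end{multline}

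Now $w_{n+1}(P)\le Z_{n+1}$, $n\gamma^2=\ln n$ and $|\cX|\le d$. So
\eqref{eq:upper} and \eqref{eq:lower} give
\[
\gamma\sum_t\big[\ell(s_t)-\ell(J(P,W_t))\big]\le(4d+k)\ln n .
\]
By linearity of $J$, the sum equals $(nJ(P,\Wb)-S)/(2\ln n)$. Substituting
the value of $\gamma$ proves the claim.
\end{proof}

\subsection{Approximation of capacity}
\begin{lemma}\label{lem:capacity}
For every channel $W$ there is $P\in\cP$ with
$J(P,W)\ge C(W)-3d(\ln n)/n$.
\end{lemma}
\begin{proof}
Let $Q^*$ achieve $C(W)$, and put $P^*(x,y)=Q^*(x)W(y|x)$ and
$\alpha=d/n<1$. The positive integers $\lfloor(n-d)P^*(x,y)\rfloor+1$ sum
to at most $n$. Increase one of them until the sum is $n$, and divide by
$n$. This gives $P\in\cP$ with $P\ge(1-\alpha)P^*$ entrywise.

Use this bound on the numerator in \eqref{eq:density}, and the
non-negativity of relative entropy on the two marginals. With $(X,Y)$
distributed as $P^*$, we get
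\begin{align*}
\E\,i_P(X,Y)&\ge\ln(1-\alpha)-H(X,Y)+H(X)+H(Y)\\
&=\ln(1-\alpha)+C(W).
\end{align*}
The distribution $P(x)W(y|x)$ is the sum of $(1-\alpha)P^*(x,y)$ and
$[P(x)-(1-\alpha)Q^*(x)]W(y|x)$, and the latter is non-negative with total
mass $\alpha$. Since $i_P\ge-\ln n$,
\[
J(P,W)\ge(1-\alpha)\big[C(W)+\ln(1-\alpha)\big]-\alpha\ln n .
\]
Finally, $(1-\alpha)\ln(1-\alpha)\ge-\alpha\ge-\alpha\ln n$, and
$C(W)\le\ln|\cX|\le\ln n$.
\end{proof}

\subsection{Main argument of the proof}
The first claim of Theorem~\ref{thm:main} is
Proposition~\ref{prop:error}. With probability at least $1-2n^{-k}$, no
error occurs and the bound of Proposition~\ref{prop:regret} holds. On this
event, Proposition~\ref{prop:rate} and Lemma~\ref{lem:capacity}, applied
to the realized $\Wb$, give
\begin{align*}
n\big(C(\Wb)-R\big)\le{}&3d\ln n+(8d+2k)\sqrt{n\ln^3n}\\
&+(k+4)\sqrt n\ln n .
\end{align*}
For $n\ge9$ the right side is at most $(9d+3k+4)\sqrt{n\ln^3n}$. This
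proves \eqref{eq:main}. \hfill$\Box$

\section{Discussion and comments}\label{sec:discussion}
\subsection{A comparison with the original proof}
Several parts of \cite{LF} have no counterpart above. As there is no
channel estimate, we need neither the properties of ``false'' mutual
information (Lemmas 6 and 7 there), nor the convergence of the estimate
(Proposition 3), nor the continuity of capacity (Lemma 8). As each
prediction step is one symbol, we need no regret bound for blocks of
unbounded length (Lemma 4), and no mixing with the uniform prior. The
integration over the simplex (Lemma 2) is replaced by the rounding in
Lemma~\ref{lem:capacity} above. The parameters $\gamma$ and $K$ are set
independently of each other.

We make no claim of computational efficiency, since the receiver keeps
$2^K$ vectors of up to $n^d$ weights. The converse \cite[Theorem 2]{LF} is
a separate result and is not treated here.

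\subsection{Relation to known techniques}
Repeated rateless blocks go back to \cite{Shulman,ESSG,LF}, and stopping
when an accumulated information density crosses a threshold is standard
\cite{PPV}. Lomnitz and Feder \cite{LFgen} give a general method for
turning a sequential decoding metric into an adaptive rate, and
Propositions~\ref{prop:error} and~\ref{prop:rate} follow that pattern.
Keeping an adaptive state for each hypothesis is familiar from
per-survivor processing \cite{RPT}. Behind Lemma~\ref{lem:capacity} is the
formula of Arimoto and Blahut \cite{Arimoto,Blahut} for capacity as a
maximum over a prior and a backward channel.

The predictor is a variant of the bandit algorithm Exp4 \cite{ACFS}, with
input letters as arms and $\cP$ as the experts. Dispensing with forced
exploration follows Koc\'ak \emph{et al.} \cite{KNVM} and Neu \cite{Neu}.
In particular, the device behind \eqref{eq:lower}, Markov's inequality for
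a product of factors of the form one plus a loss estimate, is taken from
\cite{Neu}. The term $2\gamma^2$ in \eqref{eq:v} serves to make
\eqref{eq:upper} hold on every sample path. To our knowledge, the new step
is to let such an algorithm learn the prior and the metric together inside
each hypothesis.

\subsection{The required feedback rate}
The scheme feeds back every output, as the model allows. In
\cite[\S VI-E]{LF} it is observed that $C(\Wb)$ remains attainable when
the feedback has a small rate and a fixed delay. The present scheme can be
adapted to this case too. Over any such link, an element of
$\cY\times\{0,1\}$ can be delivered within some fixed number $g$ of
channel uses.

\begin{proposition}\label{prop:feedback}
Fix $k>0$ and $g$ as above. For large $n$ there is a system such that, for
every channel sequence fixed in advance, the error probability is at most
$n^{-k}$, and with probability at least $1-3n^{-k}$,
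\[
R\ge C(\Wb)-O\big(n^{-1/3}\ln^{3/2}n\big).
\]
The implied constant depends only on $d$, $k$ and $g$.
\end{proposition}
This loss is still smaller in order than that of Corollary~\ref{cor:LF}.
The proof is in the Appendix, and Theorem~\ref{thm:main} does not depend
on it.

\subsection{Convergence rate}
Write the rate loss as $n^{-p}$, ignoring logarithms. Lomnitz and Feder
attain $p=\frac14$, argue that $p\le\frac12$, and leave the gap open
\cite[\S III-C, \S VI-F]{LF}. Theorem~\ref{thm:main} attains
$p=\frac12$ in their model. We do not know the best power of the
logarithm.

\begin{example}
Let $|\cX|=4$, $|\cY|=6$ and $k=1$. The loss in \eqref{eq:main} is below
$0.2$ bits for $n\ge4\cdot10^{10}$, and the probability of missing this
rate is then at most $5\cdot10^{-11}$. For the same alphabets and a
comparable probability, the bound in \cite[Example 2]{LF} requires $n$ of
about $4\cdot10^{12}$.
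\end{example}

\section{Conclusion}
The capacity of the time-averaged channel can be reached without
estimating that channel. It is enough to predict a prior together with a
decoding metric, and to let every hypothesis carry its own predictor. The
achievability theorem of \cite{LF} then follows, with a smaller rate loss,
from two applications of Markov's inequality, a count of blocks, and the
rounding of one distribution.

\appendix[Proof of Proposition~\ref{prop:feedback}]
Let $f=\lceil n^{1/3}\rceil$ and $M=\lfloor n/(f+g)\rfloor$. We use $M$
frames of $f$ symbols, each followed by $g$ idle symbols. Any leftover
symbols are idle as well, and idle symbols are ignored. Keep $\cP$, take
$\gamma=\sqrt{(\ln n)/M}$ and $K=\lceil\sqrt{nf}\log_2n\rceil$, and define
$\kappa$ and $T$ from $K$ as in \eqref{eq:param}. For large $n$ we have
$\gamma\le\frac12$.

Within a frame, letters are drawn and scores are accumulated as before,
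but all weights stay fixed. At the end of frame $r$, fresh common
randomness selects a uniform position $\theta_r$ in the frame. Each weight
vector is updated once, with its own pair at time $\theta_r$, and then the
threshold is tested. During the idle symbols the receiver feeds back
$Y_{\theta_r}$ and the result of the test. Let $S$ be the sum of $s_t$
over all frames.

The proof of Proposition~\ref{prop:error} still applies, with $\xi_t=1$ at
idle times and with $\theta_r$ added to the filtration at the end of frame
$r$. In Proposition~\ref{prop:rate}, the last frame of a block adds at
most $f\ln n$ to the score. So \eqref{eq:rate} holds with
$D=(k+1+f)\ln n$, and in the absence of errors
\begin{equation}\label{eq:app1}
nR\ge S-O(\sqrt{nf}\ln n).
\end{equation}

Let $V_r$ be the average of $W_t$ over frame $r$. Given the earlier
frames, $(X_{\theta_r},Y_{\theta_r})$ has law $Q_w(x)V_r(y|x)$, where $w$
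is the transmitter's current weight vector. The proof of
Proposition~\ref{prop:regret} therefore applies to these $M$ pairs, now
with $M\gamma^2=\ln n$. With probability at least $1-n^{-k}$, every
$P\in\cP$ satisfies
\begin{equation}\label{eq:app2}
\sum_r s_{\theta_r}\ge\sum_rJ(P,V_r)-(8d+2k)\sqrt{M\ln^3n}.
\end{equation}

The variables $G_r\defeq fs_{\theta_r}-\sum_{t\in\text{frame }r}s_t$ are
martingale differences, bounded in absolute value by $c\defeq2f\ln n$. For
such variables the Azuma--Hoeffding inequality \cite{Azuma} states that
$\Pr\{\sum_rG_r\ge a\}\le e^{-a^2/(2Mc^2)}$ for $a>0$. Hence, with
probability at least $1-n^{-k}$,
\begin{equation}\label{eq:app3}
S\ge f\sum_r s_{\theta_r}-2f\sqrt{2kM\ln^3n}.
\end{equation}

There are $O(n^{2/3})$ idle symbols and $|J|\le\ln n$. By linearity,
$f\sum_rJ(P,V_r)\ge nJ(P,\Wb)-O(n^{2/3}\ln n)$. Combine this with
\eqref{eq:app1}--\eqref{eq:app3} and Lemma~\ref{lem:capacity}. Since
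$f\sqrt M\le\sqrt{nf}=O(n^{2/3})$, the claim follows. \hfill$\Box$

\end{document}
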